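# A short proof that bounded mean zero vector functions are ergodic coboundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ber, Borst, Borst and Sukochev proved that every bounded mean zero function $f$ from $[0,1]$ to a finite-dimensional normed space $V$ equals $g\circ T-g$, with $T$ ergodic and $\|g\|_\infty\le (S_V+\varepsilon)\|f\|_\infty$, where $S_V$ is the Steinitz constant. We give a short elementary proof with the same constant. It consists of one lemma and one induction.

## 1. Introduction

Let $\lambda$ be Lebesgue measure and $V$ a finite-dimensional real normed space. The *Steinitz constant* $S_V$ is the least number such that any $v_1,\dots,v_m\in V$ with sum zero can be ordered so that all partial sums have norm at most $S_V\max_i\|v_i\|$. It is finite [St], and in fact $S_V\le\dim V$ [GS]. An *automorphism* of $[0,1]$ is a measure preserving bijection between two subsets of full measure that is measurable in both directions.

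**Theorem** (Ber, Borst, Borst and Sukochev [BBBS, Theorems 1.3, 1.4 and 8.4]). *Let $f\in L_\infty([0,1];V)$ have mean zero, and let $\varepsilon>0$. There are an ergodic automorphism $T$ of $[0,1]$ and a function $g\in L_\infty([0,1];V)$ such that*
$$f=g\circ T-g\quad\text{a.e.},\qquad \|g\|_\infty\le (S_V+\varepsilon)\|f\|_\infty .$$
*Moreover, there is a set of positive measure on which*
$$\Big\|\sum_{j=0}^{k}f(T^jx)\Big\|\le (S_V+\varepsilon)\|f\|_\infty\qquad\text{for all }k\ge0 .$$

### Previous work

For $V=\mathbb R$, the existence of $T$ and a bounded $g$ was announced by Kwapień [K], whose argument covers continuous $f$. Adams and Rosenblatt [AR1, AR2] proved it with $T$ ergodic. Ber, Borst and Sukochev [BBS] obtained the bound $(1+\varepsilon)\|f\|_\infty$, without ergodicity. These proofs treat step functions separately from other functions.

For general $V$, the only proof I know is that of [BBBS], a paper of about fifty pages. It rests on a tower lemma (Lemma 8.3 there), which is reached through the following steps:

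- a vector version of Kwapień's matrix rearrangement lemma, based on a theorem of Bárány and Grinberg (§3);
- a decomposition of $f$ into affinely homogeneous pieces, using the theorems of Carathéodory and Lyapunov (§4);
- several refinements of Lusin's theorem (§5);
- a solution of the equation for continuous functions on Cantor sets (§6);
- a construction of Cantor sets adapted to $f$ (§7);
- an argument based on Kronecker's approximation theorem (§8).

### What is new

The theorem is theirs. The contribution of this note is a proof that needs none of the six steps above.

1. **A direct construction of towers with small sums** (Section 3). We first choose finitely many essential values with a small sum. Only then do we choose the levels of the tower, so narrowly that errors cannot accumulate. The small sums span a subspace $W$, and one contraction in $W$ balances finitely many such towers to have total integral exactly zero. The same argument applies to every integrable mean zero function, whatever its distribution.

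2. **A simpler induction** (Section 4). We use integer-valued test functions, so their small column sums are exactly zero. This makes the towers grow and also gives ergodicity. Each test function is used once and then dropped. Thus we need no truncation, no spaces of growing dimension and no auxiliary coboundary equations.

### What is borrowed

The outer scheme is that of [BBBS, §8]: build towers with small sums, repeat on their base, and append test functions as extra coordinates to force ergodicity. Scalar towers with small sums appear earlier in [AR1, AR2]. Step 1 of our lemma is a form of the known fact that a closed subsemigroup of $\mathbb R^d$ is a group or lies in a half-space (see [AV]), and we include its proof. A related decomposition of measures on $\mathbb Z^d$ into zero-sum cycles is studied in [GV].

Besides the definition of $S_V$ and basic measure theory, we use the contraction principle and three textbook facts.

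- *Separation.* A convex cone in a finite-dimensional space $L$ either equals $L$ or lies in $\{\ell\ge0\}$ for some nonzero linear functional $\ell$ on $L$.
- *Dirichlet's pigeonhole theorem.* Given finitely many reals $a_j$ and $\eta>0$, there is an integer $q\ge2$ such that every $qa_j$ is within $\eta$ of an integer.
- *The isomorphism theorem* [Bo, Theorems 9.3.4 and 9.5.1]. Two measurable subsets of $\mathbb R$ of the same finite measure are isomorphic after null sets are deleted. Here an *isomorphism* is a measure preserving bijection that is measurable in both directions.

## 2. Towers and castles

All sets and functions are measurable, and we work modulo null sets. This is harmless because only countably many isomorphisms occur. A null set can therefore be discarded together with all its images under compositions of these maps and their inverses.

A *tower over* a set $I\subset\mathbb R$ is a finite list of isomorphisms $\theta_1,\dots,\theta_m$ from $I$ onto disjoint subsets of $[0,1]$, called its *levels*. Its *columns* are the ordered lists
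$$(\theta_1(u),\dots,\theta_m(u)),\qquad u\in I .$$
A *castle on* $X\subset[0,1]$ is a finite or countable family of towers whose levels together partition $X$. Its *base* is the set of first points of its columns, and its *top* is the set of last points.

For a function $h$ and a column $\gamma=(x_1,\dots,x_m)$, the *column sum* is
$$h(\gamma)=h(x_1)+\dots+h(x_m).$$
If $h$ is integrable, its integral over the levels of a tower equals the integral of the column sums over $I$. Now take a castle on $X$ with base $B$, and let $\gamma_x$ be the column starting at $x\in B$. Summing over the towers gives
$$\int_X h\,d\lambda=\int_B h(\gamma_x)\,d\lambda(x). \tag{1}$$
The function $x\mapsto h(\gamma_x)$ is integrable, by the same identity for $\|h\|$. Note also that $\lambda(B)>0$ if $\lambda(X)>0$.

## 3. Castles with small sums

**Lemma.** *Let $X\subset[0,1]$ have positive measure. Let $h$ be an integrable function from $X$ to a finite-dimensional real normed space, with $\int_Xh\,d\lambda=0$. For every $\delta>0$ there is a castle on $X$ such that $\|h(\gamma)\|<\delta$ for every column $\gamma$.*

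**Proof.** Call $U\subset X$ *good* if $\lambda(U)>0$, $\int_Uh\,d\lambda=0$, and there is a castle on $U$ whose column sums all have norm less than $\delta$.

It suffices to show that the hypotheses always yield one good set. Indeed, take a maximal family of disjoint good sets. It is countable, so $h$ has integral zero on the complement of its union. That complement must be null, since otherwise it would contain another good set. The castles on the members of the family then form a castle on $X$.

Let $R$ be the essential range of $h$, that is, the set of vectors $r$ such that every neighbourhood of $r$ has a preimage of positive measure. After deleting a null set, we have $h(X)\subset R$. Let $\Sigma$ be the set of nonempty finite sums of elements of $R$, with repetitions allowed.

**Step 1. If $s\in\Sigma$, then $-s\in\overline\Sigma$.**

Suppose that a linear functional $\ell$ is nonnegative on $R$. Then $\ell\circ h$ is nonnegative with integral zero, so it vanishes a.e., and hence $\ell$ vanishes on $R$. By separation, the convex cone generated by $R$ is therefore all of $\operatorname{span}R$. In particular, we can write $-s$ as a finite sum
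$$-s=\sum_j a_jr_j,\qquad a_j\ge0,\quad r_j\in R .$$
By Dirichlet's theorem there are integers $q\ge2$ and $p_j\ge0$ with all $|p_j-qa_j|$ as small as we wish. Then
$$(q-1)s+\sum_jp_jr_j=-s+\sum_j(p_j-qa_j)r_j .$$
The left side lies in $\Sigma$, and the right side is as close to $-s$ as we wish. This proves Step 1.

Now put
$$D=\{s\in\Sigma:\|s\|<\delta\}.$$
Step 1 shows that $-D\subset\overline D$. It also shows that $D$ is nonempty: add to any $s\in\Sigma$ an element of $\Sigma$ close to $-s$.

**Step 2. Let $s_1,\dots,s_N\in\overline D$ and $\eta>0$. There are $N$ disjoint towers in $X$, over a common interval $[-c,c]$ with $c>0$, such that every column sum of the $i$-th tower lies in $D$ and within $\eta$ of $s_i$.**

By approximation we may assume that $s_i\in D$ for all $i$. After decreasing $\eta$ we may also assume that $\|s_i\|+\eta<\delta$. Write $s_i=r_{i1}+\dots+r_{im_i}$ with $r_{ij}\in R$. The finitely many sets
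$$\{x\in X:\|h(x)-r_{ij}\|<\eta/m_i\}$$
have positive measure. So, if $c>0$ is small, we can successively choose in them pairwise disjoint subsets $A_{ij}$, each of measure $2c$.

Choose isomorphisms from $[-c,c]$ onto $A_{i1},\dots,A_{im_i}$, and let them form the $i$-th tower. Its column sums are within $\eta$ of $s_i$, so they have norm less than $\delta$. They belong to $\Sigma$ because $h(X)\subset R$. Hence they belong to $D$.

**Step 3. There is a good set.**

If $D=\{0\}$, the union of the levels of any tower from Step 2 is good. Otherwise choose $e_1,\dots,e_k\in D$ forming a basis of $W=\operatorname{span}D$. Use this basis to identify $W$ with $\mathbb R^k$, and let $|\cdot|$ be the maximum norm in these coordinates.

Apply Step 2, with $\eta$ small, to the $2k$ vectors $\pm e_i\in\overline D$. All the resulting column sums lie in $W$, where the two norms are equivalent. We thus obtain disjoint towers $P_1,\dots,P_k,Q_1,\dots,Q_k$ over $[-c,c]$. The column sums of $P_i$ and $Q_i$ at the parameter $u$ lie in $D$ and have the respective forms
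$$e_i+\alpha_i(u)\quad\text{and}\quad -e_i+\beta_i(u),$$
where
$$\alpha_i(u),\,\beta_i(u)\in W,\qquad |\alpha_i(u)|,\ |\beta_i(u)|\le\frac1{2k}.$$

Given $t\in[-c,c]^k$, keep the part of $P_i$ over $[-c,t_i]$ and the part of $Q_i$ over $[t_i,c]$. These parts form a castle on a set $U_t$ of positive measure, with all column sums in $D$. Since $(t_i+c)e_i-(c-t_i)e_i=2t_ie_i$, we have
$$\int_{U_t}h\,d\lambda=2t+E(t),\qquad\text{where}\quad E(t)=\sum_{i=1}^k\Big(\int_{-c}^{t_i}\alpha_i(u)\,du+\int_{t_i}^{c}\beta_i(u)\,du\Big).$$
The bounds on $\alpha_i$ and $\beta_i$ give
$$|E(t)|\le c,\qquad |E(t)-E(t')|\le\frac1k\sum_{i=1}^k|t_i-t_i'|\le|t-t'| .$$
So $t\mapsto-\frac12E(t)$ is a contraction of the cube $[-c,c]^k$ into itself. At its fixed point $t$ we have $\int_{U_t}h\,d\lambda=0$, so $U_t$ is good. ∎

## 4. Proof of the theorem

If $f=0$, take $g=0$ and let $T$ be an irrational rotation. Otherwise, by scaling, assume that $\|f\|_\infty=1$. Write $S=S_V$.

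We will use the following consequence of the definition of $S$.

> $(\ast)$ If $\|v_i\|\le M$ for all $i$ and $\|v_1+\dots+v_m\|\le\delta\le M$, then the $v_i$ can be ordered so that all partial sums have norm at most $SM+\delta$.

To see this, append the vector $-(v_1+\dots+v_m)$ and order the resulting zero-sum family so that its partial sums have norm at most $SM$. Then delete the appended vector. This changes each partial sum by at most $\delta$.

Choose numbers $1=\delta_0>\delta_1>\delta_2>\dots>0$ with
$$(S+1)\sum_{n\ge1}\delta_n\le\frac\varepsilon2 .$$
List the rationals in $(0,1)$, without repetition, as reduced fractions $p_n/q_n$ for $n\ge1$. Then $q_n\to\infty$. The functions
$$\varphi_n=q_n\mathbf 1_{[0,\,p_n/q_n]}-p_n$$
are integer-valued and have mean zero on $[0,1]$.

### The castles

Let $\mathcal C_0$ be the castle on $[0,1]$ whose columns are single points. Its columns satisfy $\|f(\gamma)\|\le\delta_0$. We construct castles $\mathcal C_1,\mathcal C_2,\dots$ on $[0,1]$ such that every column $\gamma$ of $\mathcal C_n$ has the following two properties.

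**(a)** $\|f(\gamma)\|\le\delta_n$ and $\varphi_n(\gamma)=0$.

**(b)** $\gamma$ is a concatenation $\gamma_1\cdots\gamma_m$ of columns of $\mathcal C_{n-1}$, and
$$\|f(\gamma_1)+\dots+f(\gamma_j)\|\le S\delta_{n-1}+\delta_n\qquad(1\le j\le m).$$

Suppose $\mathcal C_{n-1}$ has been built, with base $B$ and columns $\gamma_x$ for $x\in B$. By (1), the function
$$h(x)=\big(f(\gamma_x),\varphi_n(\gamma_x)\big)\in V\times\mathbb R$$
is integrable on $B$ with integral zero. Apply the Lemma to $h$ with $\delta=\delta_n$, using the norm $\|(v,a)\|=\max(\|v\|,|a|)$. We get a castle $\mathcal D$ on $B$ in which every column $(x_1,\dots,x_m)$ satisfies
$$\Big\|\sum_i f(\gamma_{x_i})\Big\|<\delta_n,\qquad \Big|\sum_i\varphi_n(\gamma_{x_i})\Big|<\delta_n<1 .$$
The second sum is an integer, so it is zero.

Since $\|f(\gamma_{x_i})\|\le\delta_{n-1}$, by $(\ast)$ we can reorder the $x_i$ so that the partial sums of the vectors $f(\gamma_{x_i})$ have norm at most $S\delta_{n-1}+\delta_n$. We use the lexicographically first permutation that works, which makes the choice measurable. The concatenations $\gamma_{x_1}\cdots\gamma_{x_m}$, taken in this order, partition $[0,1]$ and satisfy (a) and (b).

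These lists are the columns of a castle $\mathcal C_n$. Indeed, split the parameter set of each tower of $\mathcal D$ into countably many pieces, according to the permutation used and the towers of $\mathcal C_{n-1}$ containing $x_1,\dots,x_m$. On each piece the list has constant length, and each of its entries is given by a composition of isomorphisms.

### The transformation

Let $B_n$ and $Z_n$ be the base and the top of $\mathcal C_n$. If a column of $\mathcal C_n$ has $m$ points, then $\varphi_n(\gamma)=0$ implies that $q_n$ divides $p_nm$, so $m\ge q_n$. Hence
$$\lambda(B_n)=\lambda(Z_n)\le 1/q_n\longrightarrow0 .$$
Sending each point to the next point in its column defines an isomorphism
$$T_n:[0,1]\setminus Z_n\to[0,1]\setminus B_n .$$
By (b), $T_{n+1}$ extends $T_n$. The union $T$ of these maps is therefore an isomorphism between two sets of full measure, that is, an automorphism of $[0,1]$.

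### The function $g$

Let $g_n(x)$ be the sum of $f$ over the points strictly preceding $x$ in its column of $\mathcal C_n$. Then $g_0=0$, and
$$g_n(Tx)-g_n(x)=f(x)\qquad\text{for }x\notin Z_n. \tag{2}$$
If $x$ lies in the block $\gamma_j$ of the concatenation in (b), then
$$g_n(x)-g_{n-1}(x)=f(\gamma_1)+\dots+f(\gamma_{j-1}).$$
So $\|g_n-g_{n-1}\|_\infty\le S\delta_{n-1}+\delta_n$. It follows that $g_n$ converges in $L_\infty$ to a function $g$ with
$$\|g\|_\infty\le\sum_{n\ge1}(S\delta_{n-1}+\delta_n)\le S+\frac\varepsilon2 .$$
Almost every $x$ lies outside $Z_n$ for all large $n$, because the sets $Z_n$ decrease to a null set. Letting $n\to\infty$ in (2) gives $f=g\circ T-g$ a.e.

### The partial sums

The set $B_1$ has positive measure, and $g_1=0$ on it. So for a.e. $x\in B_1$,
$$\|g(x)\|\le\sum_{n\ge2}(S\delta_{n-1}+\delta_n)\le\frac\varepsilon2 .$$
Therefore, for a.e. $x\in B_1$ and all $k\ge0$,
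$$\Big\|\sum_{j=0}^kf(T^jx)\Big\|=\|g(T^{k+1}x)-g(x)\|\le S+\varepsilon .$$

### Ergodicity

Let $A$ be a $T$-invariant set. Each column of $\mathcal C_n$ is a piece of a $T$-orbit, so almost every column is contained in $A$ or disjoint from $A$. By (a), almost all column sums of $\mathbf 1_A\varphi_n$ vanish, and (1) gives $\int_A\varphi_n\,d\lambda=0$. Since this holds for every $n$,
$$\lambda(A\cap[0,r])=r\,\lambda(A)\qquad\text{for every rational }r\in(0,1).$$
The measures $F\mapsto\lambda(A\cap F)$ and $F\mapsto\lambda(A)\lambda(F)$ therefore coincide. Taking $F=A$ gives $\lambda(A)=\lambda(A)^2$, so $\lambda(A)\in\{0,1\}$. Thus $T$ is ergodic. ∎

**Remark.** The proof also applies to a mean zero $f\in L_1([0,1];V)$ if we omit the reordering when $n=1$. Then $g_1$ is measurable and finite, and the estimates for $n\ge2$ are unchanged. So $f=g\circ T-g$ with $T$ ergodic and $g$ measurable. For $V=\mathbb R$ this is due to Adams and Rosenblatt [AR2].
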